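\documentclass[12pt]{amsart}
\usepackage{amssymb}

\swapnumbers
\numberwithin{equation}{section}
{\theoremstyle{definition}\newtheorem{num}{}[section]}
\newtheorem{theorem}[num]{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}[num]{Lemma}
\newtheorem{proposition}[num]{Proposition}
\newtheorem{corollary}[num]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Analytic semigroups with values in $K$-convex spaces]
{Analyticity of spin systems, central convolution semigroups and diffusions with values in $K$-convex Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pisier proved that symmetric convolution semigroups on abelian groups are analytic on $L^p(X)$ when the Banach space $X$ is $K$-convex, and he conjectured the same for all symmetric Markov semigroups. We prove the conjecture for three classes: reversible finite-range spin systems with uniformly positive rates, at any temperature; central convolution semigroups on nonabelian groups; and diffusions with Ricci curvature bounded below. The estimates do not depend on the volume, the group or the dimension, and they are linear in the norm of one projection. For every infinite spin system in our class, $K$-convexity is also necessary.
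\end{abstract}

\maketitle

\section{Introduction and background}

\begin{num}
{\bf The subject of the paper.}
Let $(T_t)$ be a symmetric Markov semigroup on a measure space $(\Omega,\mu)$, let $X$ be a Banach space, and let $1<p<\infty$. By a theorem of Stein \cite{stein}, $(T_t)$ is analytic on $L^p(\mu)$. Being positive, it also acts by contractions on $L^p(\mu;X)$, but there analyticity may be lost. Pisier \cite{pisier} showed that it survives in two cases: when $X$ is uniformly convex, and when $X$ is $K$-convex and $(T_t)$ is a convolution semigroup on an abelian group. He conjectured that $K$-convexity suffices for every symmetric Markov semigroup.

Arhancet \cite{arhancet} obtained partial results for Fourier and Schur multipliers. Quantitative estimates for the discrete cube and for the Euclidean heat semigroup appear in \cite{MN} and \cite{HN}. Very recently van Neerven \cite{neerven} studied the optimal dimension-free angle for the Ornstein--Uhlenbeck semigroup. These results concern multipliers or semigroups with independent coordinates.

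Here we treat arbitrary $K$-convex spaces and semigroups with interaction, noncommutativity or curvature. We do not decide the conjecture for general symmetric Markov semigroups.
\end{num}

\begin{num}
{\bf Spaces and semigroups.}
Throughout, $X$ is a nonzero complex Banach space, $1<p<\infty$ and $p'=p/(p-1)$. The space $X$ is \emph{$K$-convex} if the projections $f\mapsto\sum_j\ep_j\E(\ep_jf)$ on $L^p(\{-1,1\}^n;X)$ are bounded uniformly in $n$. By \cite{pisier}, this fails exactly when $X$ contains almost isometric copies of all the real spaces $\ell_1^n$. There are nonreflexive $K$-convex spaces \cite{PX}, so the class is not covered by uniformly convex renorming.

Given independent random variables $a_1,\dots,a_n$, the \emph{first Hoeffding projection} is
$$\Pi F=\sum_{j=1}^n\big(\E[F\mid a_j]-\E F\big).$$
We write $K_p(X)$ for the supremum of its norm on $X$-valued $L^p$ over all such families. This constant is finite if and only if $X$ is $K$-convex (Proposition \ref{prop:finite}).

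Let $T=(T_t)$ be a strongly continuous contraction semigroup with generator $L$. For $0<\tau\le\infty$ let $\alpha_\tau(T)$ be the least $C$ such that
\begin{equation}\label{A}\tag{A}
\|T_u-T_t\|\le C\log(u/t)\qquad(0<t<u<\tau).
\end{equation}
Since $L$ is closed and densely defined, \eqref{A} is equivalent to $\|LT_t\|\le C/t$ on $(0,\tau)$. Thus $T$ is \emph{analytic} if and only if $\alpha_1(T)<\infty$, and \emph{bounded analytic} if and only if $\alpha_\infty(T)<\infty$; see \cite[Section II.4]{EN}. The form \eqref{A} has the advantage that it passes to strong limits.
\end{num}

\begin{num}\label{num:classes}
{\bf Classes of semigroups.}
\emph{Spin systems.} Let $V$ be a finite or countable graph with degrees at most $D$, and let $N[i]$ consist of the vertex $i$ and its neighbours. Let $\Sigma$ be a set of $q\ge2$ spins and put $\Omega=\Sigma^V$. In the configuration $x$, the spin at $i$ changes to $\sigma\ne x_i$ at a rate $c_i(x,\sigma)\in[a,1]$, where $a>0$. This rate depends on $x$ only through the spins in $N[i]$. If $x^{i,\sigma}$ denotes the new configuration, the generator is
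$$L=\sum_{i\in V}L_i,\qquad L_if(x)=\sum_{\sigma\ne x_i}c_i(x,\sigma)\big(f(x^{i,\sigma})-f(x)\big).$$
We fix a probability measure $\mu$ that is \emph{reversible}, meaning that each $L_i$ is symmetric on $L^2(\mu)$. Examples are the heat-bath and Metropolis dynamics of the Ising and Potts models on $\mathbb Z^d$, at any positive temperature and for any Gibbs measure $\mu$.

\emph{Central convolution semigroups.} Let $G$ be a second countable locally compact group. A Borel probability measure on $G$ is \emph{symmetric} if it is invariant under inversion, and \emph{central} if it is invariant under conjugations. We consider convolution semigroups $(\nu_t)$ of symmetric central measures, with $\nu_t$ tending weakly to the unit mass at the identity as $t\to0$. They act by $T_tf(x)=\int f(g^{-1}x)\,d\nu_t(g)$, and $\mu$ is a left Haar measure. Examples are Brownian motion for a bi-invariant metric on a compact Lie group and random transpositions in continuous time.

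\emph{Diffusions.} Let $\mathcal M$ be a complete connected Riemannian manifold without boundary, let $\Phi$ be a smooth function on it, and put $d\mu=e^{-\Phi}d\mathrm{vol}$. The semigroup generated by $\Delta-\nabla\Phi\cdot\nabla$ has \emph{curvature at least} $-\kappa$, where $\kappa\ge0$, if $\mathrm{Ric}+\mathrm{Hess}\,\Phi\ge-\kappa$. The case $\kappa=0$ includes all smooth convex potentials on $\R^d$.

\begin{mainthm}
Let $X$ be $K$-convex and let $1<p<\infty$. In each of the following cases the semigroup $T$ is analytic on $L^p(\mu;X)$, with the stated bound.
\begin{itemize}
\item[(i)] If $T$ is a reversible spin system, then $\alpha_1(T)\le C\,K_p(X)$, where $C$ depends only on $D$, $q$ and $a$.
\item[(ii)] If $T$ is a symmetric central convolution semigroup, then $\alpha_\infty(T)\le K_p(X)$.
\item[(iii)] If $T$ is a diffusion with curvature at least $-\kappa$, then $\alpha_\tau(T)\le e^{\kappa\tau}K_p(X)$ for all finite $\tau$. In particular, $\alpha_\infty(T)\le K_p(X)$ when $\kappa=0$.
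\end{itemize}
Conversely, if one reversible spin system on an infinite graph is analytic on $L^p(\mu;X)$ for a Banach space $X$, then $X$ is $K$-convex.
\end{mainthm}

Every measure on an abelian group is central, so (ii) extends Pisier's theorem on convolution semigroups. We use that theorem, for the discrete cube only, to show that $K_p(X)$ is finite. In (i), and in (iii) with $\kappa>0$, we do not claim a bound that is uniform for large times.
\end{num}

\begin{num}
{\bf Layout of the paper.}
Section 2 collects the properties of $K_p(X)$. In Section 3 we prove a discrete-time estimate for central measures, valid in every isometric representation. Section 4 contains the main step for spin systems: for a short time, the dynamics factors exactly through an average of products of commuting projections. The three cases are completed in Section 5, and the converse is proved in the Appendix (Section 6).
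\end{num}

\section{The Hoeffding constant}

\begin{num}
{\bf Products of commuting projections.}
On a finite product of probability spaces, let $E_j$ be integration in the $j$-th variable and let $Q_j=I-E_j$. For complex $w$ put
$$R(w)=\prod_j(E_j+wQ_j).$$
Then $R(w)R(w')=R(ww')$ and $R'(0)=\Pi$. For $0\le w\le1$, the operator $R(w)$ is a convex combination of products of the $E_j$, hence a contraction.

On the uniform cube $\{-1,1\}^n$ we write $H_z=R(e^{-z})$. Pisier's theorem \cite{pisier} says that \emph{for $K$-convex $X$ there are $\theta>0$ and $B$ such that $\|H_z\|\le B$ on $L^p(\{-1,1\}^n;X)$ for all $n$ and all $z\ne0$ with $|\arg z|<\theta$.} By Fubini's theorem, neither this bound nor $K_p(X)$ changes when $X$ is replaced by a space $L^p(X)$.
\end{num}

The next statement is essentially in \cite{pisier}. We deduce it from the cube by the usual symmetrization.

\begin{proposition}\label{prop:finite}
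$K_p(X)<\infty$ if and only if $X$ is $K$-convex.
\end{proposition}

\begin{proof}
On the cube, $\Pi$ is the projection in the definition of $K$-convexity. This gives one implication.

Now let $X$ be $K$-convex. Take independent copies $a^{+}$ and $a^{-}$ of $a=(a_j)$, and independent uniform signs $\ep_j$. The vector $a^\ep=(a_j^{\ep_j})$ has the law of $a$, so $JF=F(a^\ep)$ is an isometry. Let $J'$ be the conditional expectation given $a^\ep$.

For $z>0$, the operator $H_z$ flips each sign with probability $(1-e^{-z})/2$, and a flip replaces the corresponding variable by an independent copy. Therefore
$$J'H_zJ=R\Big(\frac{1+e^{-z}}2\Big).$$
Both sides are entire in $z$. It follows that $\|R(w)\|\le B$ on a neighbourhood of $w=3/4$ which depends only on $\theta$. This neighbourhood contains the arc $\{\frac34e^{iy}:|y|\le\pi/m\}$ for some integer $m=m(\theta)$. Taking $m$-th powers, we get $\|R(w)\|\le B^m$ on the circle $|w|=(3/4)^m$. Cauchy's inequality gives $\|\Pi\|\le(4B/3)^m$.
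\end{proof}

\begin{lemma}\label{lem:gauss}
Let $\gamma$ be a standard Gaussian vector in $\R^d$, and let $F\in L^p(X)$ be defined on the same probability space. Then
$$\Big\|\sum_{k=1}^d\gamma_k\,\E(\gamma_kF)\Big\|_p\le K_p(X)\|F\|_p.$$
\end{lemma}

\begin{proof}
By conditioning and density, we may assume that $F$ is a polynomial in $\gamma$ with coefficients in $X$. Realize $\gamma$ as $n^{-1/2}(a_1+\dots+a_n)$, with independent standard Gaussian vectors $a_j$.

If $h$ is a Hermite polynomial of total degree $m\ge1$, then $\E[h(\gamma)\mid a_j]=n^{-m/2}h(a_j)$. So $\Pi h(\gamma)=h(\gamma)$ for $m=1$, whereas $\|\Pi h(\gamma)\|_2=n^{(1-m)/2}\|h\|_2$ tends to zero for $m\ge2$. Hence $\Pi F$ converges in law to $\sum_k\gamma_k\E(\gamma_kF)$ as $n\to\infty$, and Fatou's lemma applies.
\end{proof}

\section{Averages over central measures}

In this section $\pi$ is a strongly continuous representation of $G$ by isometries of a Banach space $Y$, and $\pi(\nu)=\int\pi(g)\,d\nu(g)$.

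\begin{theorem}\label{thm:central}
Let $\nu$ be symmetric and central, and put $A=\pi(\nu)^2$. Then
$$\|A^{n-1}-A^n\|\le K_p(Y)/n\qquad(n\ge1).$$
\end{theorem}

\begin{proof}
Let $a_1,\dots,a_n,a_1',\dots,a_n'$ be independent with law $\nu$, and put $g=a_1\cdots a_n$. For $v\in Y$, the variable $F=\pi(g)v$ satisfies $\|F\|_p=\|v\|$. The map $J':\Psi\mapsto\E[\pi(g)^{-1}\Psi]$ is a contraction from $L^p(Y)$ to $Y$. By symmetry of $\nu$,
$$J'(\E F)=A^nv.$$

Next, $J'(\E[F\mid a_j])=\E\,\pi(g^{-1}g_j)v$, where $g_j=a_1'\cdots a_{j-1}'a_ja_{j+1}'\cdots a_n'$. We have
$$g^{-1}g_j=(a_n^{-1}\cdots a_{j+1}^{-1})\,(a_j^{-1}za_j)\,(a_{j+1}'\cdots a_n'),$$
with $z=a_{j-1}^{-1}\cdots a_1^{-1}a_1'\cdots a_{j-1}'$. The three bracketed factors are independent. The variable $z$ is independent of $a_j$ and has the central law $\nu^{*(2j-2)}$, so $a_j^{-1}za_j$ has the same law. Thus $g^{-1}g_j$ has law $\nu^{*(2n-2)}$ for every $j$. Summing over $j$, we obtain
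$$J'\Pi F=n(A^{n-1}-A^n)v,$$
and the estimate follows.
\end{proof}

In particular, if $Y$ is $K$-convex, the spectrum of $\pi(\nu)$ meets the unit circle at most in $\{-1,1\}$.

\begin{corollary}\label{cor:central}
If $(\nu_t)$ is a symmetric central convolution semigroup and $T_t=\pi(\nu_t)$, then $\alpha_\infty(T)\le K_p(Y)$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:central} to $\nu_{h/2}$, so that $A=T_h$. For $1\le m<n$ we get
$$\|T_{nh}-T_{mh}\|\le K_p(Y)\sum_{k=m+1}^n\frac1k\le K_p(Y)\log\frac nm.$$
This is \eqref{A} for rational $u/t$. Strong continuity gives the general case.
\end{proof}

\begin{corollary}\label{cor:product}
On a finite product of finite probability spaces, let $0\le b_j\le2$ and $s>0$. Then, on $L^p(X)$,
$$\Big\|\sum_jb_jQ_j\,R(e^{-s})\Big\|\le\frac{2K_p(X)}s.$$
\end{corollary}

\begin{proof}
For a set $S$ of indices put $N_S=\sum_{j\in S}Q_j$. Each factor of the product is the image of the Haar probability $m$ on the circle under a measurable map. Composition with these maps is an isometry on $L^p(X)$. It intertwines $e^{-sN_S}$ with convolution by $e^{-s}\delta_1+(1-e^{-s})m$ in each coordinate $j\in S$. By Corollary \ref{cor:central}, $\|N_Se^{-sN_S}\|\le K_p(X)/s$.

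Since $R(e^{-s})$ is $e^{-sN_S}$ times a contraction, the same bound holds for $N_SR(e^{-s})$. Finally, $\sum_jb_jQ_j=\int_0^2N_{\{j:\,b_j>u\}}\,du$.
\end{proof}

\section{A factorization property of spin systems}

We first show that a product of local factors has positive mean if the factors are rarely small or negative. The induction is Dobrushin's argument for polymer partition functions \cite{dobrushin}.

\begin{lemma}\label{lem:positive}
For every integer $r\ge1$ and every $\beta\in(0,1]$ there is $\delta_0(r,\beta)>0$ with the following property. Let $(\omega_j)_{j\in J}$ be finitely many independent random variables, each having a set of ``good'' values of probability at least $1-\delta_0$. Let $(F_k)$ be finitely many real measurable functions, with $F_k$ depending only on $(\omega_j)_{j\in J_k}$. Suppose that
\begin{itemize}
\item[(a)] $|J_k|\le r$, and each $j$ lies in at most $r$ of the sets $J_k$;
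\item[(b)] $|F_k|\le1$, and $F_k\ge\beta$ whenever all its variables are good.
\end{itemize}
Then $\E\prod_kF_k>0$.
\end{lemma}

\begin{proof}
Define $\delta_0$ by $2\delta_0\beta^{-r}2^{r^2}r^4=1/3$. Let $\delta_j\le\delta_0$ be the probability that $\omega_j$ is bad. Generate $\omega_j$ by drawing a good and a bad value from the conditional laws, and then selecting the bad one with probability $\delta_j$. (If $\delta_j=0$, the second value is irrelevant.) It suffices to prove positivity when all the drawn values are fixed.

Let $F_k(S)$ be the value of $F_k$ when the bad values are selected exactly on $S\subset J$. Put
$$w(S)=\prod_{j\in S}\frac{\delta_j}{1-\delta_j}\prod_k\frac{F_k(S)}{F_k(\emptyset)},\qquad Z(\Lambda)=\sum_{S\subset\Lambda}w(S).$$
The conditional mean of $\prod_kF_k$ is a positive multiple of $Z(J)$. At most $r|S|$ of the ratios $F_k(S)/F_k(\emptyset)$ differ from $1$, so $|w(S)|\le(2\delta_0\beta^{-r})^{|S|}$.

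Join two indices if they lie in a common $J_k$. Closed neighbourhoods in this graph have at most $r^2$ vertices, and $w$ is multiplicative over the connected components of $S$. A connected set of size $m$ containing a given vertex is the range of a walk of length $2m-2$ from that vertex. Hence there are at most $r^{4m}$ such sets.

We prove by induction on $|\Lambda|$ that
$$Z(\Lambda)\ge\tfrac12Z(\Lambda\setminus\{j\})>0\qquad(j\in\Lambda),$$
starting from $Z(\emptyset)=1$. Sorting the sets $S$ by the component of $j$ gives
$$Z(\Lambda)=Z(\Lambda\setminus\{j\})+\sum_{C}w(C)\,Z(\Lambda\setminus\overline C).$$
Here $C$ runs over the connected subsets of $\Lambda$ containing $j$, and $\overline C$ is the closed neighbourhood of $C$. Repeated use of the induction hypothesis yields
$$0<Z(\Lambda\setminus\overline C)\le2^{r^2|C|}Z(\Lambda\setminus\{j\}).$$
By the choice of $\delta_0$, the sum over $C$ is at most $\sum_{m\ge1}3^{-m}Z(\Lambda\setminus\{j\})=\frac12Z(\Lambda\setminus\{j\})$ in absolute value. This completes the induction.
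\end{proof}

\begin{num}\label{num:layers}
{\bf Commuting layers.}
Consider a reversible spin system on a finite graph. The chain is irreducible, so $\mu$ charges every configuration. Call $U\subset V$ \emph{sparse} if its vertices are at mutual distances at least $3$. A ball of radius $2$ has at most $r=D^2+1$ vertices, so greedy colouring partitions $V$ into at most $r$ sparse sets.

Fix a sparse set $U$ and a two-element set $P\subset\Sigma$. If $i\in U$ and $x_i\in P$, let $\bar x_i$ be the other element of $P$ and write $x^i=x^{i,\bar x_i}$. Put
$$b_i(x)=c_i(x,\bar x_i)+c_i(x^i,x_i),\qquad \rho_i(x)=c_i(x,\bar x_i)/b_i(x),$$
$$Q_if(x)=\rho_i(x)\big(f(x)-f(x^i)\big).$$
If $x_i\notin P$, put $b_i(x)=0$ and $Q_if(x)=0$. Summing over the sets $U$ of the partition and over all $P$, we have
\begin{equation}\label{eq:split}
L=\sum_{U,P}L_{U,P},\qquad L_{U,P}=-\sum_{i\in U}b_iQ_i.
\end{equation}

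For fixed $U$ and $P$, the moves $x\mapsto x^i$ divide $\Omega$ into classes, each a product of two-point sets. By reversibility, $\rho_i(x)=\mu(x^i)/(\mu(x)+\mu(x^i))$. This number depends only on $x_i$ and on spins outside $U$. Hence, on each class, the conditional measure is a product measure, $E_i=I-Q_i$ is integration in the $i$-th variable, and $b_i$ is a constant in $[0,2]$. Put
$$R_s=\prod_{i\in U}(E_i+e^{-s}Q_i).$$
Corollary \ref{cor:product}, applied on each class, gives
\begin{equation}\label{eq:layer}
\|L_{U,P}R_s\|\le2K_p(X)/s\quad\text{on }L^p(\mu;X).
\end{equation}
\end{num}

Short-time cluster expansions for spin dynamics have been used to show that the Gibbs property is conserved; see \cite{LR}. We use an expansion over trajectories to remove a factor from the semigroup.

\begin{theorem}\label{thm:factor}
There are $\eta,t_0\in(0,1)$, depending only on $D$, $q$ and $a$, with the following property. For every finite reversible spin system, all $U$ and $P$ as above, and $0<t\le t_0$,
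$$T_t=R_{\eta t}M,$$
where $M$ is a Markov operator preserving $\mu$.
\end{theorem}

\begin{proof}
Put $\beta=(a/2)^{D+1}$ and $\eta=\beta/8$, and define $t_0$ by $2q^2t_0=\delta_0(r,\beta/6)$. In particular, $2q^2t\le1$. Set
$$M=R_{\eta t}^{-1}T_t=\prod_{i\in U}(I+\zeta Q_i)\,T_t,\qquad \zeta=e^{\eta t}-1\le2\eta t.$$
This operator fixes the constants and preserves integrals against $\mu$. So we only need to show that $M(x,y)\ge0$ for given $x,y\in\Omega$.

\emph{Single-site paths.} Let $\mathcal P(\sigma,\sigma')$ be the set of right-continuous step functions $[0,t]\to\Sigma$ going from $\sigma$ to $\sigma'$. Give it the measure $\lambda$ which, for each sequence of successive values, is Lebesgue measure on the ordered jump times. Call a path \emph{good} if it has the least possible number of jumps. This number $m_0$ is $0$ if $\sigma=\sigma'$ and $1$ otherwise. The good paths have mass $t^{m_0}$, and the others have mass at most
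$$\sum_{m>m_0}\frac{(qt)^m}{m!}\le2q^2t\cdot t^{m_0}.$$
So the total mass is at most $2t^{m_0}$. After normalization, a path is bad with probability at most $2q^2t$.

\emph{The transition kernel.} Write $c_j(x)=\sum_{\sigma\ne x_j}c_j(x,\sigma)\le q$. The formula for the density of the trajectory of a finite Markov chain reads
$$T_t(x,y)=\int\prod_{j\in V}w_j(\omega)\ \prod_{j\in V}d\lambda(\omega_j),$$
where $\omega_j\in\mathcal P(x_j,y_j)$ and
$$w_j(\omega)=\exp\Big(-\int_0^tc_j(\omega(u))\,du\Big)\prod_{u:\ \omega_j(u)\ne\omega_j(u-)}c_j\big(\omega(u-),\omega_j(u)\big).$$
The weight $w_j$ depends only on the paths indexed by $N[j]$. We have $0\le w_j\le1$ always, and $w_j\ge ae^{-qt}\ge a/2$ if $\omega_j$ is good.

For $i\in U$ and $\sigma\in\Sigma$ put
$$h_i(\sigma)=\int_{\mathcal P(\sigma,y_i)}\prod_{j\in N[i]}w_j\ d\lambda(\omega_i).$$
This is a function of the paths at distance $1$ or $2$ from $i$, none of which is indexed by $U$. The sets $N[i]$, $i\in U$, are disjoint. Let $V_0$ be the complement of their union. The weights $w_j$ with $j\in V_0$ do not involve the paths indexed by $U$. Therefore, for every $x'$ which agrees with $x$ outside $U$,
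$$T_t(x',y)=\int\prod_{j\in V_0}w_j\prod_{i\in U}h_i(x_i')\ \prod_{j\notin U}d\lambda(\omega_j).$$

\emph{Removing the layer.} Each operator $I+\zeta Q_i$ acts on its own factor $h_i$. Consequently,
\begin{equation}\label{eq:kernel}
M(x,y)=\int\prod_{j\in V_0}w_j\prod_{i\in U}v_i\ \prod_{j\notin U}d\lambda(\omega_j),
\end{equation}
where $v_i=h_i(x_i)$ if $x_i\notin P$, and otherwise
$$v_i=h_i(x_i)+\zeta\rho_i(x)\big(h_i(x_i)-h_i(\bar x_i)\big).$$

Let $\ell_i=1$ if $x_i=y_i$, and let $\ell_i=t$ otherwise. Then $0\le h_i(\sigma)\le2$ for all $\sigma$, and $h_i(x_i)\le2\ell_i$. If the paths at all neighbours of $i$ are good, then integrating only over the good $\omega_i$ gives $h_i(x_i)\ge\beta\ell_i$. Moreover,
$$|v_i-h_i(x_i)|\le2\zeta\le4\eta t\le\beta\ell_i/2.$$
Hence $|v_i|\le3\ell_i$ always, and $v_i\ge\beta\ell_i/2$ when all its variables are good.

The functions $w_j$ $(j\in V_0)$ and $v_i/(3\ell_i)$ $(i\in U)$ thus satisfy condition (b) of Lemma \ref{lem:positive}, with $\beta/6$ in place of $\beta$. They satisfy (a) because each depends only on paths within distance $2$ of its index. Normalizing the measures in \eqref{eq:kernel} and applying the lemma, we get $M(x,y)>0$.
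\end{proof}

\section{Proof of the Main Theorem}

We abbreviate $K=K_p(X)$, which is finite by Proposition \ref{prop:finite}.

\begin{proof}[Proof of the Main Theorem]
(i). Let first $V$ be finite. A Markov operator preserving $\mu$ is a contraction on $L^p(\mu;X)$, by Jensen's inequality. For $t\le t_0$, Theorem \ref{thm:factor} and \eqref{eq:layer} therefore give $\|L_{U,P}T_t\|\le2K/(\eta t)$. There are at most $rq^2/2$ terms in \eqref{eq:split}, so
$$\|LT_t\|\le\frac{rq^2K}{\eta t}\qquad(0<t\le t_0).$$
The left side is nonincreasing in $t$. Hence $\alpha_1(T)\le CK$ with $C=rq^2/(\eta t_0)$.

Now let $V$ be infinite. For finite $\Lambda\subset V$, let $T^\Lambda$ be generated by $\sum_{i\in\Lambda}L_i$. Once the spins outside $\Lambda$ are fixed, this is a finite spin system with the same $D$, $q$ and $a$, and almost every conditional measure of $\mu$ is reversible for it. Integrating over the outside spins gives $\alpha_1(T^\Lambda)\le CK$ on $L^p(\mu;X)$.

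As $\Lambda$ increases to $V$, we have $T_t^\Lambda f\to T_tf$ uniformly for every continuous scalar function $f$ \cite[Section I.3]{liggett}. By density, these contractions converge strongly on $L^p(\mu;X)$, and \eqref{A} passes to the limit.

(ii). Apply Corollary \ref{cor:central} to the left regular representation on $Y=L^p(G;X)$, for which $K_p(Y)=K$.

(iii). Fix $x\in\mathcal M$ and $t>0$, and identify the tangent space at $x$ with $\R^d$ by an orthonormal frame. Let $(Z_s)$ be the diffusion started at $x$, constructed by stochastic development from a standard Brownian motion $(B_s)$ in $\R^d$. We use Bismut's formula \cite{bismut,EL}; see also \cite[Section 2.2]{wang}. Under our curvature assumption the diffusion does not explode, and there is an adapted matrix process $(\Theta_s)$ with $\|\Theta_s\|\le e^{\kappa s}$ such that
$$\nabla T_tf(x)=\frac1{\sqrt2\,t}\,\E\Big[f(Z_t)\int_0^t\Theta_s\,dB_s\Big]\qquad(f\in C_c^\infty(\mathcal M)).$$

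For $s\le t$ the matrix $A_s=e^{-\kappa t}\Theta_s$ is a contraction. With an independent Brownian motion $B'$, put
$$\gamma=\frac1{\sqrt t}\Big(\int_0^tA_s\,dB_s+\int_0^t(I-A_sA_s^*)^{1/2}\,dB_s'\Big).$$
By L\'evy's characterization of Brownian motion, $\gamma$ is a standard Gaussian vector. The second integral has conditional mean zero given $B$. Thus
\begin{equation}\label{eq:bismut}
\partial_kT_tf(x)=c\,\E[\gamma_kf(Z_t)],\qquad c=e^{\kappa t}/\sqrt{2t}.
\end{equation}

By linearity, \eqref{eq:bismut} holds for $f\in C_c^\infty\otimes X$ and for $g\in C_c^\infty\otimes X^*$. H\"older's inequality and Lemma \ref{lem:gauss} now give
\begin{align*}
\Big|\sum_k\langle\partial_kT_tf(x),\partial_kT_tg(x)\rangle\Big|
&=c^2\,\Big|\E\Big\langle\sum_k\gamma_k\E[\gamma_kf(Z_t)],\,g(Z_t)\Big\rangle\Big|\\
&\le c^2K\,\big(T_t\|f\|^p(x)\big)^{1/p}\big(T_t\|g\|^{p'}(x)\big)^{1/p'}.
\end{align*}

Let $\varphi(t)=\int\langle T_tf,g\rangle\,d\mu$. The scalar $L^2$ theory of the Dirichlet form gives
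$$\varphi'(2t)=-\int\sum_k\langle\partial_kT_tf,\partial_kT_tg\rangle\,d\mu.$$
We integrate the pointwise bound, use H\"older's inequality again, and replace $2t$ by $t$. The result is
$$|\varphi'(t)|\le\frac{e^{\kappa t}K}{t}\,\|f\|_p\|g\|_{p'}.$$
The functions $f$ are dense in $L^p(\mu;X)$, and the functions $g$ are norming for this space. Integration in $t$ gives \eqref{A} with $C=e^{\kappa\tau}K$.

The converse follows from Proposition \ref{prop:converse} below. For $\xi$ close to $1$, its conclusion is incompatible with \eqref{A}.
\end{proof}

\section{Appendix: the necessity of $K$-convexity}

In an infinite system, a short elapsed time can be estimated by counting the spins that have changed. Copies of $\ell_1^n$ turn this observation into a lower bound for an operator norm.

\begin{proposition}\label{prop:converse}
Let $T$ be a reversible spin system on an infinite graph, and suppose that $X$ is not $K$-convex. Then, for every $\xi>1$,
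$$\lim_{t\to0}\|T_{\xi t}-T_t\|=2\quad\text{on }L^p(\mu;X).$$
\end{proposition}

\begin{proof}
Let $(Z_t)$ be the stationary process. Choose $\Lambda\subset V$ with $|\Lambda|=n$, and put
$$S(x,y)=\frac1n\sum_{i\in\Lambda}\frac{\one_{\{y_i\ne x_i\}}}{c_i(x)},$$
where $c_i(x)\in[a,q]$ is the total rate at $i$.

Let $n_i$ be the number of jumps at $i$ up to time $t$. Distinct sites never jump together. So, given $Z_0$, the compensated counts $n_i-\int_0^tc_i(Z_u)\,du$ are centred and orthogonal, with variance at most $qt$. Also,
$$\E\big|n_i-\one_{\{Z_t(i)\ne Z_0(i)\}}\big|\le\E\,n_i(n_i-1)\le(qt)^2,$$
$$\E\Big|\int_0^tc_i(Z_u)\,du-tc_i(Z_0)\Big|\le(D+1)(qt)^2.$$
The last inequality holds because the difference vanishes unless some site of $N[i]$ jumps. Altogether,
$$\E|S(Z_0,Z_t)-t|\le C\big(t^2+\sqrt{t/n}\big),$$
with $C$ depending only on $D$, $q$ and $a$.

Let $\psi(x,y)=1$ if $S(x,y)>(1+\xi)t/2$, and let $\psi(x,y)=-1$ otherwise. Markov's inequality, used at the times $t$ and $\xi t$, gives
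\begin{equation}\label{eq:test}
\E\psi(Z_0,Z_{\xi t})-\E\psi(Z_0,Z_t)\ge2-C_\xi\big(t+(nt)^{-1/2}\big).
\end{equation}

The function $\psi$ depends on $y$ only through $y|_\Lambda$, and on finitely many spins of $x$. Given $\ep>0$, choose unit vectors $(e_\sigma)$ in $X$, indexed by $\sigma\in\Sigma^\Lambda$, which are $(1+\ep)$-equivalent to the basis of real $\ell_1^{q^n}$. Put $f(y)=e_{y|_\Lambda}$. By the Hahn--Banach theorem there is a simple function $g:\Omega\to X^*$ such that
$$\|g(x)\|\le1+\ep,\qquad \operatorname{Re}\langle f(y),g(x)\rangle=\psi(x,y).$$
The left side of \eqref{eq:test} equals $\operatorname{Re}\int\langle(T_{\xi t}-T_t)f,g\rangle\,d\mu$. Letting $\ep\to0$ and then $n\to\infty$, we obtain $\|T_{\xi t}-T_t\|\ge2-C_\xi t$. The upper bound $2$ holds because both operators are contractions.
\end{proof}

\end{document}
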